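\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\Sch}{\mathbb{S}}

\begin{document}

\title{EXACT SPIN AND SPIN SPECTRUM OF THE CLOSED BOSONIC STRING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Salesi expressed the spin of the closed bosonic string as the string average of an infinite series in the proper-time derivatives of the velocity. We sum that series, show that it carries half of the Noether spin, and complete it to an exact formula that needs no average. We then find all the values the spin can take at a given mass. Classically, in any dimension, they are exactly those with $\sum_k\lceil k/2\rceil J_k\le\alpha'M^2/2$. For the quantum string in 26 dimensions we decide, for every $SO(25)$ Young diagram and every massive level, whether the diagram occurs at that level.
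\end{abstract}

\section{Proper-time expression of the spin of a bosonic string}

Consider a free closed string of tension ${\cal T}=1/2\pi\alpha'$ in $D$-dimensional Minkowski space. In the conformal gauge, with $\sigma$ of period $L=2\pi/\omega$ and $M={\cal T}L$, its motion is
\begin{equation}
x=x_0+\frac{p}{M}\,\tau+\xi\,,\qquad \xi=\frac12\left[a(\tau+\sigma)+b(\tau-\sigma)\right],
\end{equation}
where $a,b$ are $L$-periodic with zero mean. Write $(u\wedge v)^{\mu\nu}=u^\mu v^\nu-u^\nu v^\mu$, and $\av{\cdot}$ for the mean over a period. The Noether angular momentum is
\begin{equation}
J={\cal T}\!\int_0^L\! x\wedge\dot x\,d\sigma=x_0\wedge p+S\,,\qquad
S=\frac M4\left(\av{a\wedge a'}+\av{b\wedge b'}\right), \label{S}
\end{equation}
because the mixed terms form a total $\sigma$-derivative.

For an $L$-periodic vector $V(\tau)$ define
\begin{equation}
s[V]=M\sum_{n=1}^\infty\frac{L^{2n}}{(2n+1)!}\sum_{l=0}^{n-1}(-1)^{l+1}\,V^{(l)}\wedge V^{(2n-l-1)}\,. \label{series}
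\end{equation}
The spin proposed by Salesi \cite{Salesi} is $s[\dot x]$, averaged over $\sigma$. Let us sum the series. Put $V=\sum_mV_me^{\zeta_m\tau}$ with $\zeta_m=im\omega$. If $\sum_m|V_m|e^{2\pi|m|}<\infty$, the sums over $n$ and over the modes converge absolutely. After antisymmetrization, the sum over $l$ is geometric:
$$
\sum_{l=0}^{2n-1}(-1)^{l+1}\zeta^l\zeta'^{\,2n-1-l}=\frac{\zeta^{2n}-\zeta'^{\,2n}}{\zeta+\zeta'}\,.
$$
With $G(\zeta)=\sinh(L\zeta)/(L\zeta)$ we therefore have
$$
s[V]=\frac M2\sum_{m,m'}\frac{G(\zeta_m)-G(\zeta_{m'})}{\zeta_m+\zeta_{m'}}\;V_m\wedge V_{m'}\,e^{(\zeta_m+\zeta_{m'})\tau}\,,
$$
where the quotient means $G'(\zeta_m)$ if $m'=-m$. Now $G(0)=1$, while $G(\zeta_m)=0$ and $G'(\zeta_m)=1/\zeta_m$ for $m\ne0$. Only the terms with $mm'=0$ or $m+m'=0$ survive, and
\begin{equation}
s[V]=M\av{V}\wedge\eta+\frac M2\av{\eta\wedge\dot\eta}\,,\qquad
\eta=\sum_{m\neq0}\frac{V_m}{\zeta_m}\,e^{\zeta_m\tau}\,. \label{summed}
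\end{equation}
The right-hand side is continuous in the $L^2$ norm of $V$. It extends $s$ to all finite-energy motions, including those with kinks, for which (\ref{series}) has no meaning.

For $V=\dot x$ we have $\av V=p/M$ and $\eta=(a+b)/2$. The mixed terms drop out of the $\sigma$-average, so the average of $s[\dot x]$ is $S/2$. This explains the factor $1/2$ in the oscillator sum of \cite{Salesi}. For $V=x'$ we have $\av V=0$ and $\eta=(a-b)/2$. Adding the two expressions cancels the mixed terms at each $\sigma$, and gives $s[\dot x]+s[x']=p\wedge\xi+S$. Hence, at every point of the worldsheet and in every frame,
\begin{equation}
\fbox{$\displaystyle J=x\wedge p+s[\dot x]+s[x']\,.$} \label{exact}
\end{equation}

The tangent vector cannot be dispensed with. If $b=-a$ and $p$ is timelike, the point $\sigma=0$ is at rest in the center-of-mass frame, whereas $S=\frac M2\av{a\wedge a'}$ depends on the curve $a$. So no functional of that worldline alone gives the spin. For an open string, treated by doubling with $M={\cal T}L/2$, we have $x'=0$ at the ends, and there Salesi's series is exact by itself.

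\section{Spin and mass of strings: a short review}

Descriptions of the string as a nonlocal particle were given by Kato \cite{Kato} and, including closed strings, by Cheng, Ho and Lee \cite{CHL}. The reading of the spin as an area, implicit in (\ref{S}), is classical \cite{Artru}. We now ask which values this spin takes.

For the open string, Weinberg \cite{Weinberg} found that a Young diagram $\lambda$ first occurs at level $\sum_kk\lambda_k$. The classical counterpart is an isoperimetric inequality for a single closed curve, known from control theory \cite{Brockett}; related bounds for strings appear in \cite{MNT}. Generating functions for the covariant spectrum were obtained in \cite{CT,HFT}, and whole open string trajectories in \cite{MS,BFP}.

For the closed string the spin must be shared between two sectors of equal level. Hellerman and Swanson \cite{HS} gave the lightest states rotating in one or two planes. The closest work to ours is that of Basile and Markou \cite{BM}. They tabulate the levels $N\le4$, give an algorithm for constructing closed string trajectories, and work out first appearances with one and two rows. They also observe that the lowest weight states supplied by Howe duality generally violate level matching, so that Weinberg's rule does not carry over. To our knowledge, the first level of a general diagram, and the set of levels at which it recurs, have not been determined.

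\section{Classical spin values}

Take the center-of-mass frame with $x^0=\tau$. Then $M$ is the rest mass, and the Virasoro constraints say that $a$ and $b$ are closed curves of unit speed in $\mathbb R^{D-1}$. Kinks are allowed. In a suitable orthonormal basis $S=\sum_kJ_k\,e_{2k-1}\wedge e_{2k}$, with $J_1\ge J_2\ge\dots\ge0$. We claim that \emph{a closed string of mass $M$ and spin $S$ exists if and only if}
\begin{equation}
\fbox{$\displaystyle (J_1+J_2)+2(J_3+J_4)+3(J_5+J_6)+\dots\le\frac{\alpha'M^2}{2}\,.$} \label{regge}
\end{equation}

Expand $a'(u)=\sum_{m\geq1}(c_m\cos m\omega u+d_m\sin m\omega u)$, and likewise $b'$ with $\wt c_m,\wt d_m$. The constraints imply $\sum_m(|c_m|^2+|d_m|^2)=2$ in each sector, and (\ref{S}) becomes
$$
S=\frac{\alpha'M^2}{4}\sum_{m\ge1}\frac1m\left(c_m\wedge d_m+\wt c_m\wedge\wt d_m\right).
$$
Let $\|\cdot\|$ be half the sum of the singular values, so that $\|c\wedge d\|\le|c||d|$. By Mirsky's theorem \cite{Mirsky}, $\|S-S_0\|\ge\sum_{k>j}J_k$ for every matrix $S_0$ of rank at most $2j$. The terms with $m<r$ have total rank at most $4(r-1)$. Hence
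$$
\sum_{k\ge2r-1}J_k\le\frac{\alpha'M^2}{4}\sum_{m\ge r}\frac1m\left(|c_m||d_m|+|\wt c_m||\wt d_m|\right).
$$
Summing over $r\ge1$ and using $2|c||d|\le|c|^2+|d|^2$ gives (\ref{regge}).

Conversely, suppose first that (\ref{regge}) is an equality. Use a complex coordinate in the $k$-th plane, put $m_k=\lceil k/2\rceil$, and choose
$$
a_k(u)=\rho_ke^{im_k\omega u}\,,\qquad b_k(u)=(-1)^k\rho_ke^{im_k\omega u}\,,\qquad \rho_k^2=2\alpha'J_k/m_k\,.
$$
Both curves have squared speed $2\alpha'\omega^2\sum_km_kJ_k=(\alpha'\omega M)^2=1$. The $k$-th plane carries spin $m_k\rho_k^2/2\alpha'=J_k$. Cross terms between planes of different frequency average to zero, and those between planes of equal frequency cancel between $a$ and $b$. For two planes this is the solution of \cite{HS}.

To reach any larger mass, insert in each curve a segment traversed forth and back. This increases the length and leaves $S=\frac{\cal T}4\left(\oint a\wedge da+\oint b\wedge db\right)$ unchanged.

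\section{Quantum spin values}

Now let $D=26$ and $\hbar=1$. The massive levels have $\alpha'M^2=4(N-1)$ with $N\ge2$. Their spins are the representations $[\lambda]$ of $SO(25)$, where $\lambda$ is a Young diagram with at most 12 rows. Let $h_i$ be the heights of its columns, and put $T_l=l(l+1)/2$.

A \emph{splitting} of $\lambda$ is a choice of integers $l_i,r_i\ge0$ with $l_i+r_i=h_i$. Its \emph{levels} are $(\sum_iT_{l_i},\sum_iT_{r_i})$. Define
\begin{equation}
\nu(\lambda)=\min_{\rm splittings}\ \max\Big(\sum_iT_{l_i}\,,\ \sum_iT_{r_i}\Big)\,.
\end{equation}
Put $\epsilon(\lambda)=3$ for the vector $\lambda=(1)$, and $\epsilon(\lambda)=1$ for the following diagrams:
\begin{itemize}
\item[(a)] a single row of odd length at least 3;
\item[(b)] $(k+1,k^{2j-1})$ with $j,k\geq1$, a rectangle with an even number of rows plus one box in the first row;
\item[(c)] the columns $(1^3)$ and $(1^5)$.
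\end{itemize}
For all other diagrams put $\epsilon(\lambda)=0$. Our main result is that, for $N\ge2$,
\begin{equation}
\fbox{$\displaystyle [\lambda]\ \mbox{occurs at level }N\quad\Longleftrightarrow\quad N\ge\nu(\lambda)+\epsilon(\lambda)\,,$} \label{main}
\end{equation}
and that \emph{the multiplicity of $[\lambda]$ never decreases with $N$}.

The threshold is close to the classical one. Put $n(\lambda)=\sum_k\lceil k/2\rceil\lambda_k=\sum_i\lfloor(h_i+1)^2/4\rfloor$. In terms of $e_i=l_i-r_i$, the two levels of a splitting have sum $n(\lambda)+\sum_i\lfloor e_i^2/4\rfloor$ and difference $\frac12\sum_ie_i(h_i+1)$. Therefore
\begin{equation}
2\nu(\lambda)=n(\lambda)+\min_{\rm splittings}\Big[\sum_i\lfloor e_i^2/4\rfloor+\frac12\Big|\sum_ie_i(h_i+1)\Big|\Big]\,. \label{nu}
\end{equation}
The minimum is at most 6: take $e_i=0$ on even columns, and $e_i=\pm1$ on odd columns with the sign opposite to that of the running sum. We prove (\ref{main}) in six steps.

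\medskip
\noindent\emph{1. A ring with the spin content of the string.} By the no-ghost theorem \cite{GT}, level $N\geq2$ is $H_N\otimes H_N$, where the $SO(25)$ module $H_N$ restricts to the level $N$ transverse Fock space of $SO(24)$. The two groups share a maximal torus. So, as in \cite{CT,HFT}, the character of $H_N$ is the coefficient of $t^N$ in
\begin{equation}
\prod_{m\ge1}\frac{1-t^m}{\det(1-t^mg)}\,,\qquad g\in SO(25)\,. \label{char}
\end{equation}

Let $F$ be the polynomial ring in the components of vectors $y_m\in\mathbb C^{25}$, $m\geq1$, where $y_m$ has level $m$. Let $A$ be its quotient by the relations
$$
Q_n=\sum_{j+k=n}y_j\cdot y_k=0\,,\qquad n\ge2\,.
$$
This is the ring of arcs on the null cone; see \cite{BMS} for Hilbert series of arc rings. We derive the properties we need.

Use components $u^i,w^i,z$ with $1\le i\le12$ and $y\cdot y=2\sum_iu^iw^i+z^2$. Give $u^1_m$ and $w^1_m$ the weight $-m^2$, give $u^2_m$ the weight $-(m-\frac12)^2$ and $w^2_m$ the weight $-(m+\frac12)^2$, and give the other components of $y_m$ the weight $-m^2-1$. Order monomials first by level, then by weight, then lexicographically. The leading monomial of $Q_{2m}$ is $u^1_mw^1_m$, and that of $Q_{2m+1}$ is $u^2_{m+1}w^2_m$.

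These monomials are pairwise coprime. By Buchberger's criterion, the monomials divisible by none of them form a basis of $A$. The leading monomials are neutral under the torus, so
\begin{equation}
{\rm ch}\,A=\prod_{n\ge2}(1-t^n)\,\prod_{m\ge1}\det(1-t^mg)^{-1}\,. \label{chA}
\end{equation}

The variable $u^2_1$ occurs in no leading monomial, so multiplication by it is injective. Once it is inverted, the relations just express the $w^2_m$ recursively through the other variables. Thus $A$ embeds in a Laurent polynomial ring, in which the $u^i_m$ and $z_m$ are independent. With a second copy $\wt A$ for the right movers, it follows that \emph{$A\otimes\wt A$ has no zero divisors and contains the polynomial ring in $u,z,\wt u,\wt z$}.

Define derivations by $\pa y_m=my_{m+1}$ and $\pa^*y_m=my_{m-1}$, with $y_0=0$. They commute with $SO(25)$. They also act on $A$, because $\pa Q_n=(n-1)Q_{n+1}$ and $\pa^*Q_n=(n+1)Q_{n-1}$, with $Q_1=0$. On level $N$ we have $\pa^*\pa=2N+\pa\pa^*$. By induction, $\pa^*\pa$ has positive eigenvalues on every level $N\ge1$. Hence $\pa^*$ maps level $N$ onto level $N-1$ for $N\ge2$, in $A$ and in any graded subspace stable under both derivations.

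Passing to the kernel of $\pa^*$ therefore multiplies the character by $1-t$ at these levels, which turns (\ref{chA}) into (\ref{char}). Let
$$
C=\ker\pa^*\cap\ker\wt\pa^*\subset A\otimes\wt A\,.
$$
This is a subring, and its part of levels $(N,N)$ is isomorphic to $H_N\otimes H_N$ for $N\ge2$.

\medskip
\noindent\emph{2. Raising the levels.} The scalar $E=y_1\cdot\wt y_1$ is a nonzero element of $C$ of levels $(1,1)$. Multiplication by $E$ is injective, which proves that multiplicities never decrease. It remains to find the first level.

To raise one sector alone we use the Rankin--Cohen bracket \cite{Zagier}. For $f,g\in C$ of right levels $k,k'\ge1$, put
$$
[f,g]_\delta=\sum_{i=0}^\delta\frac{(-1)^i\,(\wt\pa^{\,i}f)\,(\wt\pa^{\,\delta-i}g)}{i!\,(\delta-i)!\,(2k+i-1)!\,(2k'+\delta-i-1)!}\,.
$$
Since $\wt\pa^*\wt\pa^{\,i}f=i(2k+i-1)\wt\pa^{\,i-1}f$, the terms of $\wt\pa^*[f,g]_\delta$ cancel in pairs. So the bracket lies in $C$. Its levels are those of $fg$ plus $(0,\delta)$, and it is a highest weight vector of $SO(25)$ if $f$ and $g$ are, unless it vanishes. There is a similar bracket in the left sector.

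\medskip
\noindent\emph{3. No state lies below $\nu(\lambda)$.} Let $W$ and $\wt W$ be the spaces spanned by the left and right mode labels, and let $\Sch_\kappa$ denote the Schur functor. We use the following facts of invariant theory \cite{KV,Howe}.
\begin{itemize}
\item Every element of $F\otimes\wt F$ is a sum of harmonic polynomials multiplied by polynomials in the scalar products of the $y_m,\wt y_m$.
\item Under $O(25)$, the harmonic polynomials form $\bigoplus_\kappa[\kappa]\otimes\Sch_\kappa(W\oplus\wt W)$, where the first two columns of $\kappa$ have total height at most 25.
\item The diagrams $\kappa$ giving the $SO(25)$ representation $[\lambda]$ are $\lambda$ and $\lambda^*$, the latter having first column $25-h_1$.
\item For $\kappa=\lambda$, the harmonic highest weight vectors are the $GL(12)$ highest weight vectors of weight $\lambda$ among the polynomials in $u,\wt u$. Call this space $Y_\lambda\cong\Sch_\lambda(W\oplus\wt W)$.
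\end{itemize}

The space $\Sch_\kappa(W\oplus\wt W)$ has a basis labelled by semistandard tableaux with entries $1<\wt1<2<\wt2<\cdots$. The entries of a column are distinct. So a column with $l$ left and $r$ right entries contributes at least $T_l$ and $T_r$ to the two levels. Every harmonic polynomial of type $\kappa$ thus has one level at least $\nu(\kappa)$, and total level at least $n(\kappa)$. Lengthening a column cannot lower $\nu$, so $\nu(\lambda^*)\ge\nu(\lambda)$. Hence $[\lambda]$ is absent for $N<\nu(\lambda)$.

\medskip
\noindent\emph{4. Optimal splittings.} Let $\Delta_{l,r}$ be the determinant formed by the first $l+r$ components of $u_1,\dots,u_l,\wt u_1,\dots,\wt u_r$. It is a highest weight vector in $C$, of levels $(T_l,T_r)$. For a splitting of $\lambda$ put
$$
f=\prod_i\Delta_{l_i,r_i}\in Y_\lambda\cap C\,.
$$
Choose a splitting that attains $N=\nu(\lambda)$. Exchanging the sectors if necessary, its levels are $(N,N-\delta)$ with \emph{gap} $\delta\ge0$. If $\delta=0$, then $f$ is the required state.

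Suppose $\delta\ge2$. Let $\mu$ and $\wt\mu$ be the diagrams with columns $l_i$ and $r_i$. The polynomial $f$ is also a highest weight vector of $GL(W)\times GL(\wt W)$, so $Y_\lambda$ contains $\Sch_\mu W\otimes\Sch_{\wt\mu}\wt W$. By the hook formula for $s_{\wt\mu}(t,t^2,\dots)$ \cite{Macdonald} and Step 1, the kernel of $\wt\pa^*$ in $\Sch_{\wt\mu}\wt W$ has, for nonempty $\wt\mu$, the generating function
\begin{equation}
t^{\sum_kk\wt\mu_k}\,\frac{1-t}{\prod_{x\in\wt\mu}(1-t^{{\rm hook}(x)})}\,. \label{hook}
\end{equation}
The gap can therefore be closed whenever $\delta$ is a sum of hook lengths of $\wt\mu$, with repetitions allowed, after one hook of length 1 has been discarded. A diagram with two boxes has a hook of length 2. A larger diagram has either a second hook of length 1 or, if it is a rectangle, hooks of lengths 2 and 3. So we can fail only if $|\wt\mu|\le1$, or if $|\wt\mu|=2$ and $\delta$ is odd.

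Some column has $l_i\ge1$, and every such column satisfies
$$
r_i\ge\delta-1\,.
$$
Otherwise, replacing $(l_i,r_i)$ by $(l_i-1,r_i+1)$ would bring both levels below $N$. In particular every column has $r_i\ge1$. The two failures thus require a single column, with $(r,\delta)=(1,2)$ or $(2,3)$. Its type is then $(2,1)$ or $(3,2)$, and we are in case (c).

\medskip
\noindent\emph{5. Gap one.} Suppose $\delta=1$ and two columns have different types $(l,r)\ne(l',r')$ with $r,r'\ge1$. In $f$, replace the product of their determinants $\Delta,\Delta'$ by
$$
[\Delta,\Delta']_1\ \propto\ T_r\,\Delta\,\wt\pa\Delta'-T_{r'}\,\Delta'\,\wt\pa\Delta\,.
$$
The two determinants are irreducible and not proportional. If the bracket vanished, $\Delta$ would divide $\wt\pa\Delta$. This is impossible, since $\wt\pa\Delta$ is nonzero and has the same degree as $\Delta$ but a different level. So the gap is closed.

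Otherwise, there are $k$ columns of one type $(l,r)$ with $r\ge1$, and all the others have types $(h_i,0)$. If $k=0$, then $N=1$ and $\lambda$ is the vector. If $k\ge1$, then
$$
k(T_l-T_r)+\sum_{\rm others}T_{h_i}=1\,.
$$
This excludes $l>r$. If $l=r$, there is exactly one other column, of height 1, and we are in case (b).

Let $l<r$, so that the sum over the other columns is at least 2. Replace one of them, $(h,0)$, by $(h-1,1)$. The new levels are $(N-h,N)$, so the new splitting is also optimal. If we can take $h\ge2$, Step 4 applies, because $\lambda$ has more than one column. If not, at least one column $(1,0)$ remains and the levels are $(N-1,N)$. There are three possibilities.
\begin{itemize}
\item If $l\ge1$, the left bracket of $\Delta_{1,0}$ and $\Delta_{l,r}$ closes the gap.
\item If $l=0$ and $r\ge2$, replace also one column $(0,r)$ by $(1,r-1)$. The levels become $(N,N-r)$, and Step 4 applies.
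\item If $(l,r)=(0,1)$, we are in case (a).
\end{itemize}
This proves (\ref{main}) for every diagram with $\epsilon(\lambda)=0$.

\medskip
\noindent\emph{6. The exceptional diagrams.} The lowest levels are $H_2=[2]$, $H_3=[3]\oplus[1,1]$ and $H_4=[4]\oplus[2,1]\oplus[2]\oplus[0]$ \cite{CT,HFT}. A product of two of these representations contains the vector exactly when the diagrams differ by one box. The vector thus first occurs at $N=4$, as noted in \cite{BM}.

In cases (a), (b) and (c), put $N=\nu(\lambda)$. The diagram in (a) has length $2N-1$, and in (b) we have $N=kT_j+1$. In both cases $2N-n(\lambda)=1$. In (c) we have $N=3$ or $6$, and $2N-n(\lambda)=2$ or $3$.

We first show that every highest weight vector of weight $\lambda$ and levels $(N,N)$ in $A\otimes\wt A$ lies in $Y_\lambda$. Decompose it as in Step 3.
\begin{itemize}
\item The type $\lambda^*$ cannot occur. It has an extra box in row 13, so $n(\lambda^*)\ge n(\lambda)+7>2N$.
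\item A mixed scalar product cannot occur. It would leave a harmonic factor with both levels below $\nu(\lambda)$.
\item The products $y_1\cdot y_1$ and $y_1\cdot y_2$ vanish in $A$, and likewise in $\wt A$. Any other unmixed product has level at least 4, and would leave a harmonic factor of total level below $n(\lambda)$.
\end{itemize}

Next, $Y_\lambda\cap C$ has no element of levels $(N,N)$. In cases (a) and (c), $Y_\lambda$ is a sum of products of two symmetric powers, or of two exterior powers, of $W$ and $\wt W$. The summands whose lowest levels are both at most $N$ require one of the following: a row raised by 1, a single box raised by 2, or a column of two boxes raised by 3. In each case the coefficient in (\ref{hook}) is zero.

In case (b), let $d(N,N')$ count the tableaux of levels $(N,N')$. By Step 1 the multiplicity is
$$
d(N,N)-d(N-1,N)-d(N,N-1)+d(N-1,N-1)\,.
$$
The minimal total level is $2N-1$. It is attained by filling each tall column with $1,\wt1,\dots,j,\wt j$ and the extra box with $1$ or $\wt1$. So the two middle counts equal 1, and the last is 0.

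A tableau of total level $2N$ exceeds the minimum by one. If the excess lies in the extra box, the two levels differ by 2. Otherwise one tall column has $j$ or $\wt j$ replaced by a mode $j+1$ of either sector. It must be the last tall column, since the rows are nondecreasing. The replacement changes the levels by $(1,0)$, $(0,1)$, $(-j,j+1)$ or $(j+1,-j)$. Only the first two can be balanced by the extra box, each in one way. Hence $d(N,N)\le2$, and the multiplicity is zero.

Finally, all these diagrams occur at level $N+1$. Take $f$ from an optimal splitting. Its right level $N-\delta$ is positive, and $[f,E]_\delta$ has levels $(N+1,N+1)$. Under the automorphism $z_m\to-z_m$ of the left sector, the odd part of this bracket is $z_1[f,\wt z_1]_\delta$. This is a polynomial in $u,z,\wt u,\wt z$, in which the coefficient of $\wt z_{1+\delta}$ is a nonzero multiple of $z_1f$. By Step 1 it does not vanish. This completes the proof of (\ref{main}).

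\medskip
As an example, at $N=2$ the criterion gives $[4]$, $[3,1]$, $[2,2]$, $[2]$, $[1,1]$ and $[0]$, which is the content of $[2]\otimes[2]$. The massive $h$-forms with $h=1,\dots,12$ first occur at
$$
N=4,\ 2,\ 4,\ 3,\ 7,\ 6,\ 10,\ 10,\ 15,\ 15,\ 21,\ 21\,,
$$
so the lightest 3-form is heavier than the lightest 4-form.

In general, (\ref{nu}) and Step 6 give $n(\lambda)\le2(\nu+\epsilon)\le n(\lambda)+7$. A spin $[\lambda]$ is therefore absent from a massive level if $n(\lambda)>\alpha'M^2/2+2$, and present if $n(\lambda)\le\alpha'M^2/2-5$. The quantum spectrum fills the classical region (\ref{regge}) up to a boundary layer whose width does not depend on the mass.

\section{Conclusions}

Salesi's series, once summed and evaluated on both the velocity and the tangent vector, gives the exact angular momentum (\ref{exact}) from the data along one worldline. The range of the spin is (\ref{regge}) for the classical closed string in any dimension, and (\ref{main}) for the free critical string. The latter is the closed string counterpart of Weinberg's rule, for any number of rows, and it fixes all the later occurrences of each diagram as well.

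The ring $C$ has been used only to count representations. We have not constructed the corresponding vertex operators, for which the method of \cite{BM} can be applied at the levels found here.

\end{document}
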